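# Polynomial Diffeomorphisms of $\mathbf C^2$: Bounded Area, Quasi-Expansion and Hyperbolicity

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

In this paper we ask how much of the dynamics of a polynomial diffeomorphism of $\mathbf C^2$ is determined by the local geometry of its unstable manifolds. The model is one-dimensional. A polynomial is semi-hyperbolic when the pull-backs of small disks centered on its Julia set have bounded degree, and by [CJY] this bound alone forces the pull-backs to shrink exponentially. Bedford and Smillie [BS8] introduced quasi-expansion as an analogue in $\mathbf C^2$, with area in the place of degree. We will show that here, too, the geometric bound is sufficient by itself.

Let $f$ be a composition of generalized Hénon maps, with degree $d\ge2$ and constant Jacobian $b$. We write $K^\pm$ for the sets of points with bounded forward/backward orbit, and we put $K=K^+\cap K^-$, $J^\pm=\partial K^\pm$ and $J=J^+\cap J^-$. The set of saddle points is $\mathcal S$, its closure is $J^*$, and $G^+$ is the forward Green function. For $p\in\mathcal S$, uniformize the unstable manifold by $\psi_p:\mathbf C\to W^u(p)$, with $\psi_p(0)=p$ and $\max_{|\zeta|\le1}G^+\circ\psi_p=1$. Then $f\circ\psi_p(\zeta)=\psi_{fp}(\lambda_p\zeta)$, and $f$ is called *quasi-expanding* if $\inf_{p\in\mathcal S}|\lambda_p|>1$.

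Let $W^u_r(p)$ be the component of $W^u(p)\cap B(p,r)$ containing $p$, for the intrinsic topology of $W^u(p)$. By [BS8, Theorem 3.4 and Corollary 3.5], quasi-expansion is equivalent to the existence of $r>0$ for which three conditions hold, uniformly in $p\in\mathcal S$:

- (a) the area of $W^u_r(p)$ is bounded;
- (b) $W^u_r(p)$ is closed in $B(p,r)$;
- (c) for each $\delta>0$, the supremum of $G^+$ on $W^u_\delta(p)$ is bounded away from zero.

Condition (c) is the dynamical one: it prevents a limit of local unstable manifolds from having a germ inside $K$. The characterization is sometimes quoted without (c), as in [B] and [BGS]. However, the proof in [BS8] depends on (c), and we know of no earlier argument which avoids it. In Theorem 5.2 we remove both (b) and (c):

> *For any Jacobian, $f$ is quasi-expanding if and only if (a) holds for some $r>0$. This is the case if and only if the points of $J^*$ are the centers of a compact family of nonconstant holomorphic disks in $K^-$.*

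Recall that $f$ is *hyperbolic* if $J$ is a hyperbolic set. By Dujardin [D], it is equivalent to ask that $J^*$ be a hyperbolic set. According to [BS8, Theorem 8.3], this happens exactly when $J^+$ and $J^-$ are both laminated near $J^*$ and the laminations are transverse.

Bedford and Dujardin [BD, §2] removed transversality when $|b|\ne1$, and also when $|b|=1$ provided that the two laminations share no local leaf. They proposed that for dissipative maps the unstable lamination alone should suffice. They proved this under supplementary hypotheses: a dominated splitting, condition (c), or a global condition on $J^-$. In Theorem 6.2 we prove it with no supplementary hypothesis, and for volume-preserving maps as well:

> *If $|b|\le1$, then $f$ is hyperbolic if and only if $J^-$ is laminated near $J^*$, if and only if the local unstable manifolds of the saddle points have uniform size.*

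The range $|b|\le1$ cannot be extended to all Jacobians. As a consequence of the theorem, transversality can be deleted from [BS8, Theorem 8.3] for every $b$.

In Section 1 we pass from the area bound to a compact family of disks. In Section 2 we show that if quasi-expansion fails, there is a disk in $K$ whose iterates neither grow nor shrink. A local argument rules out such a disk when $|b|\ne1$.

When $|b|=1$, disks of this kind do occur in general, for instance in the complexification of a KAM circle, and a global argument is needed. In Section 3 we take a limit of Brownian motions on unstable manifolds. This gives an $f$-invariant random path which travels for a while inside $K$ and leaves $K$ at a Pesin regular point. In Section 4 we show that the stable holonomy is conformal to first order on a Pesin set. In Section 5 we use this to compare harmonic measures on nearby unstable disks, and we reach a contradiction. Section 6 contains the application to hyperbolicity.

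## §1. Compact Families of Disks

We will use the following standard facts (see [BS1], [BLS]). The function $G^+\ge0$ is continuous and plurisubharmonic. It vanishes exactly on $K^+$, is pluriharmonic elsewhere, and satisfies $G^+\circ f=dG^+$. We have $J^*\subset J$. The set $L=K^-\cap\{G^+\le1\}$ is compact, and $f^{-1}L\subset L$.

By a *uniformization* we mean an injective holomorphic immersion $\phi$ of $\mathbf C$ onto the unstable manifold of a saddle. Its image lies in $K^-$, and $G^+\circ\phi$ is unbounded. By [DL, Lemma 5.1] (see also [D, Lemma 2.1]), $\phi$ maps the boundary of $\{G^+\circ\phi=0\}$ into $J^*$. Thus
$$G^+\circ\phi\ \text{ is harmonic outside }\ \phi^{-1}(J^*).\tag{1.1}$$

Let $X$ be the set of points of $J^*$ which lie on the unstable manifold of a saddle. For $x\in X$ we choose a uniformization $\psi_x$ of that manifold such that
$$\psi_x(0)=x,\qquad m_x(1)=1,\qquad\text{where } m_x(r)=\max_{|\zeta|\le r}G^+(\psi_x(\zeta)).\tag{1.2}$$
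The function $m_x$ is nondecreasing and convex in $\log r$. For $n\ge0$ we have
$$f^n\circ\psi_x(\zeta)=\psi_{f^nx}(\lambda(x,n)\zeta),\qquad m_{f^nx}(|\lambda(x,n)|r)=d^nm_x(r),\tag{1.3}$$
where $\lambda(x,n)=\lambda_x\lambda_{fx}\cdots\lambda_{f^{n-1}x}$ and $|\lambda_x|>1$.

We write $\Delta_r=\{|\zeta|<r\}$ and $\Delta=\Delta_1$. A *disk* is a holomorphic map $\phi:\Delta\to\mathbf C^2$, and its *center* is $\phi(0)$. Disks carry the topology of locally uniform convergence. Let $\Psi$ be the closure of $\{\psi_x|_\Delta:x\in X\}$. This is a compact family of disks in $L$, and $\Psi_y=\{\psi\in\Psi:\psi(0)=y\}$ is nonempty for each $y\in J^*$. Our basic condition is:

**(D)** *There is a compact family of nonconstant disks in $K^-$ whose set of centers is $J^*$.*

After restricting the disks in (D) to a smaller radius and rescaling, we may assume that they lie in $L$.

The first result is a variant of the length–area argument of [BS8, §3] which does not require properness.

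**Proposition 1.1.** *Suppose that for some $r>0$ the area of $W^u_r(p)$ is bounded as $p$ ranges over a set of saddles dense in $J^*$. Then (D) holds.*

**Proof.** We may decrease $r$ so that $G^+<1$ on the closed $r$-neighborhood of $J^*$. Let $\psi=\psi_p$, and suppose that $|\psi-p|<r/2$ on $\Delta_{1-\theta}$. Choose $\zeta_0$ with $|\zeta_0|=1$ and $G^+(\psi(\zeta_0))=1$. Then $|\psi(\zeta_0)-p|>r$.

For $\theta<t<1$, the circle $|\zeta-\zeta_0|=t$ meets $\Delta_{1-\theta}$. By the maximum principle it also contains a point where $|\psi-p|>r$. It therefore contains an arc $I_t$ whose image lies in $W^u_r(p)$ and has length at least $r/2$. By the Cauchy–Schwarz inequality, $r^2/4\le2\pi t\int_{I_t}|\psi'|^2|d\zeta|$. Integration in $t$ gives
$$\operatorname{Area}W^u_r(p)\ge\frac{r^2}{8\pi}\log\frac1\theta .$$
Thus $\theta$ is bounded below, and no limit of the disks $\psi_p|_\Delta$ is constant. Their closure is the desired family. $\square$

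The same proof applies to the more general families of immersions allowed in [BS8, Theorem 3.4].

Next we compare an arbitrary disk with $\psi_x$. The use of Radó's Theorem follows [BS8, Lemma 6.5].

**Lemma 1.2.** *Let $\phi$ be a disk in $L$ with center $x\in X$. Then $\phi=\psi_x\circ h$, where $h$ is holomorphic on $\Delta$ and $|h(\zeta)|\le4|\zeta|/(1-|\zeta|)^2$.*

**Proof.** Let $W^u(p)=\psi_x(\mathbf C)$ and $O=\phi^{-1}(W^u(p))$. The maps $f^{-n}\circ\phi$, $n\ge0$, take values in $L$, so they are equicontinuous. Thus each point of $O$ has a neighborhood whose images remain close to $f^{-n}p$ for all large $n$, and so lie in the local unstable manifold. It follows that $O$ is open and that $h=\psi_x^{-1}\circ\phi$ is holomorphic on $O$.

As $\zeta\in O$ approaches a point of $\Delta-O$, we have $h(\zeta)\to\infty$, since a finite cluster value would place that point in $O$. Choose $a$ with $G^+(\psi_x(a))>1$. By Radó's Theorem, $1/(h-a)$, extended by zero, is holomorphic on $\Delta$. So $h$ is meromorphic. If it had a pole, $G^+\circ\psi_x$ would be bounded near infinity. Hence $O=\Delta$.

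By the maximum principle $G^+\circ\phi<1$. Thus $h$ takes values in the component of $\{G^+\circ\psi_x<1\}$ containing $0$. This domain is simply connected and omits a point of the unit circle. The estimate now follows from the Schwarz Lemma and the Koebe one-quarter and growth theorems. $\square$

**Proposition 1.3.** *If (D) holds, then no element of $\Psi$ is constant. Further, there is $\varepsilon_0>0$ such that for each $\psi\in\Psi$ there is $r\le1/2$ with*
$$|\psi(\zeta)-\psi(0)|>\varepsilon_0\quad\text{for }|\zeta|=r.\tag{1.4}$$

**Proof.** Let $\phi$ be a disk from (D) with center $x\in X$. By Lemma 1.2, $\psi_x(\Delta_{1/2})\supset\phi(\Delta_{1/10})$, and the diameter of the last set is bounded below independently of $\phi$. This proves the first assertion. Each nonconstant $\psi$ satisfies (1.4) for some $r$ and $\varepsilon_0$, and the inequality is open in $\psi$. The second assertion follows by compactness. $\square$

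The following is essentially [BS8, Lemma 2.6].

**Lemma 1.4.** *Let $\psi_1,\psi_2\in\Psi$ be nonconstant, with $\psi_1(\zeta_1)=\psi_2(\zeta_2)$. For each neighborhood $N_2$ of $\zeta_2$ there is a neighborhood $N_1$ of $\zeta_1$ with $\psi_1(N_1)\subset\psi_2(N_2)$.*

**Proof.** If $\phi_1$ and $\phi_2$ are uniformizations, the zero set of $\phi_1(s)-\phi_2(t)$ in $\mathbf C^2$ is empty or is a line. An isolated zero of a holomorphic map from $\mathbf C^2$ to $\mathbf C^2$ persists under perturbation as a nonempty compact set of zeros. So $(\zeta_1,\zeta_2)$ is not an isolated zero of $\psi_1(s)-\psi_2(t)$, and the zero set contains a nonconstant holomorphic germ $w\mapsto(s(w),t(w))$ through this point. Since $\psi_1$ and $\psi_2$ are nonconstant, both $s$ and $t$ are nonconstant, hence open. $\square$

## §2. Neutral Disks

From here until Theorem 5.2 we assume that **(D) holds and $f$ is not quasi-expanding.** In this section we show that this forces $|b|=1$.

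Let $\mathcal N$ be the family of disks $\zeta\mapsto\psi(c\zeta)$ with $\psi\in\Psi$ and $1/2\le|c|\le1$. By Proposition 1.3, it is a compact family of nonconstant disks in $L$ with centers in $J^*$.

**Lemma 2.1.** *For every $N$ there is a uniformization $\phi$ such that $f^n\circ\phi|_\Delta\in\mathcal N$ for $|n|\le N$.*

**Proof.** Suppose that $|\lambda(p,2N)|>2$ for all $p\in\mathcal S$. By (1.3), $m_p(2)\le d^{2N}$ for all $p\in\mathcal S$. By convexity, $m_p(r)\le1+d^{2N}\log_2r$ for $1\le r\le2$. Since $m_{fp}(|\lambda_p|)=d$, it follows that $f$ is quasi-expanding, contrary to our assumption.

Thus $|\lambda(p,2N)|\le2$ for some $p$. By (1.3) we may take $\phi(\zeta)=f^n(\psi_p(\zeta/2))$. $\square$

We call a disk $\phi$ *neutral* if $f^n\circ\phi\in\mathcal N$ for all $n\in\mathbf Z$. Neutral disks lie in $K$. By Lemma 2.1 they form a nonempty compact set, on which $f$ acts as a homeomorphism.

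**Proposition 2.2.** *We have $|b|=1$.*

**Proof.** Suppose that $|b|<1$. Choose a minimal set for the action of $f$ on neutral disks, let $\phi$ belong to it, and put $\phi_n=f^n\circ\phi$. Fix $\zeta_0$ with $\phi'(\zeta_0)\ne0$. Having a critical point at $\zeta_0$ is a closed, invariant condition on disks. By minimality and compactness, $|\phi_n'(\zeta_0)|$ is therefore bounded below.

Let $e_n$ be a unit vector orthogonal to $\phi_n'(\zeta_0)$, and define
$$\Phi_n(\zeta,w)=\phi_n(\zeta)+\frac{w\,e_n}{\det(\phi_n'(\zeta),e_n)}.$$
These maps have Jacobian $1$ along $\{w=0\}$. On a fixed bidisk about $(\zeta_0,0)$ they are coordinate charts, with bounds independent of $n$. The map $\Phi_{n+1}^{-1}\circ f\circ\Phi_n$ fixes $\{w=0\}$ pointwise and has Jacobian $b$ there. On a smaller bidisk it thus has the form
$$(\zeta,w)\mapsto(\zeta+O(w),\ bw+O(w^2)),$$
uniformly in $n$.

For an orbit starting near $(\zeta_0,0)$, the coordinate $w$ decreases geometrically and the total change in $\zeta$ is small. So the orbit remains in the charts, and $\phi(\zeta_0)\in\operatorname{int}K^+$.

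Now choose a circle about $0$ containing no critical point of $\phi$. For all small $a\in\mathbf C^2$, the function $G^+(\phi+a)$ vanishes on this circle, and hence at $0$. Thus $\phi(0)\in\operatorname{int}K^+$, which contradicts $\phi(0)\in J^*$. If $|b|>1$, the same argument applied to $f^{-1}$ gives the contradiction $\phi(0)\in\operatorname{int}K^-$. $\square$

## §3. An Invariant Random Path

In this section we construct an $f$-invariant random path which starts on a neutral disk, and we describe how it leaves $K$. We refer to [RY, Chapters IV, V, XIII] for the facts about martingales.

Let $\mathcal X$ be the space of pairs $\xi=(M,\Gamma)$, where $M:[0,\infty)\to K^-$ is continuous, and $\Gamma$ is a nondecreasing path of Hermitian $2\times2$ matrices with $\Gamma_0=0$ and $\operatorname{tr}\Gamma_t=t$. We give $\mathcal X$ the topology of locally uniform convergence.

A probability measure on $\mathcal X$ will be called *conformal* if $M_0\in K$ almost surely and the processes $M^i$, $M^iM^j$ and $M^i\overline{M^j}-\Gamma^{ij}$ are martingales. The paths $\Gamma$ are uniformly Lipschitz, and the Burkholder–Davis–Gundy inequality gives $\mathbf E|M_t-M_s|^4\le C|t-s|^2$. By tightness and uniform integrability, the conformal measures form a compact convex set.

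Under a conformal measure, if $F$ is an entire function and $s\ge0$, then $F(M_{s+t})-F(M_s)$ is a time change of a planar Brownian motion independent of the past up to time $s$. (The probability space may need to be enlarged.) We apply this to the two coordinates, whose clocks are $\Gamma^{11}$ and $\Gamma^{22}$. Almost surely, $M$ is unbounded and is not constant on any interval. Since points are polar for planar Brownian motion, we also have:
$$\text{for each }a\in\mathbf C^2,\text{ almost surely }M_t\ne a\text{ for all }t>0.\tag{3.1}$$

The map $f$ acts on paths as follows. Put
$$\hat\Gamma_t=\int_0^tDf(M_s)\,d\Gamma_s\,Df(M_s)^*,\qquad c(t)=\operatorname{tr}\hat\Gamma_t,\qquad\Theta\xi=(f\circ M\circ c^{-1},\ \hat\Gamma\circ c^{-1}).$$
The function $c$ is strictly increasing, and $\Theta$ is defined and continuous on the set where $c$ is unbounded. This set has full measure for every conformal measure, since otherwise $f(M_t)$, and hence $M_t$, would converge with positive probability. Thus $\Theta_*$ acts continuously on conformal measures.

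Let $\phi$ be a uniformization with $\phi(0)\in J^*$, and let $B$ be planar Brownian motion from $0$. The process $\phi(B)$, parametrized by its quadratic variation, defines a conformal measure $\mathbf P_\phi$, and $\Theta_*\mathbf P_\phi=\mathbf P_{f\circ\phi}$. Let $\phi_N$ be given by Lemma 2.1 with $2N$ in place of $N$. We fix a limit $\mathbf P$ of a subsequence of
$$\mathbf P_N=\frac1N\sum_{n=0}^{N-1}\mathbf P_{f^n\circ\phi_N}.$$
Then $\mathbf P$ is conformal and $\Theta$-invariant. Unless we say otherwise, "almost surely" now refers to $\mathbf P$.

We define two times:
$$T=\inf\{t:G^+(M_t)>0\},\qquad\sigma=\inf\{t\in[0,T]:\lim_{n\to\infty}\operatorname{diam}f^{-n}M[t,T]=0\}.$$
Since $M$ is unbounded, $T$ is finite almost surely, and $M[0,T]\subset K$. Replacing $\xi$ by $\Theta\xi$ replaces $M_T$ and $M_\sigma$ by their images under $f$. Therefore **the law $\nu$ of $M_T$ and the law $\alpha$ of $M_\sigma$ are $f$-invariant measures on $K$.**

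**Lemma 3.1.** *Almost surely $\sigma>0$. In particular, $\alpha$ has no atoms.*

**Proof.** A path $M$ in the support of $\mathbf P$ is a limit of paths $\varphi_j\circ\beta_j$. Here $\beta_j$ is a continuous path in $\mathbf C$ starting at $0$, and $\varphi_j$ is a uniformization with $f^n\circ\varphi_j|_\Delta\in\mathcal N$ for $|n|\le j$. We may assume that $\varphi_j|_\Delta$ converges to a neutral disk $\varphi$.

Choose $r<1$ with $\varphi(0)\notin\varphi(\partial\Delta_r)$, and then $t_0>0$ such that $M[0,t_0]$ misses $\varphi(\partial\Delta_r)$. For large $j$, $\beta_j[0,t_0]$ misses $\partial\Delta_r$. Thus $M[0,t_0]\subset\varphi(\overline{\Delta}_r)\subset K$, and $T\ge t_0$.

Almost surely, for $t<t_0$ the set $M[t,t_0]$ is the image of an infinite subset of $\overline\Delta_r$. No limit of the disks $f^{-n}\circ\varphi$ is constant, so $\operatorname{diam}f^{-n}M[t,t_0]$ does not tend to $0$. Hence $\sigma\ge t_0$. The last assertion follows from (3.1). $\square$

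We say that $a_n\to0$ *in density* if for each $\theta>0$ the set $\{n\ge0:|a_n|>\theta\}$ has density zero. For $z,z'\in K$ we write $z\sim z'$ if $|f^nz-f^nz'|\to0$ in density. This is a Borel equivalence relation.

**Lemma 3.2.** *Almost surely, for every $t\in(\sigma,T)$ we have $\operatorname{diam}f^nM[\sigma,t]\to0$ in density.*

**Proof.** Fix $\theta>0$. Let $t_\theta$ be the first time in $[\sigma,T]$ at which $|M_t-M_\sigma|=\theta$, or $T$ if there is no such time. Put $e_n(\xi)=\operatorname{diam}f^{-n}M[t_\theta,T]$. These functions are uniformly bounded, and they tend to $0$ pointwise by the definition of $\sigma$. We apply the Ergodic Theorem to $\sup_{n\ge m}e_n$ and let $m\to\infty$. It follows that almost surely $e_n(\Theta^n\xi)\to0$ in density.

If $f^nM[\sigma,t]$ is not contained in $B(f^nM_\sigma,\theta)$, then $e_n(\Theta^n\xi)\ge\operatorname{diam}M[t,T]>0$. So this happens only for a set of $n$ of density zero. Now let $\theta$ run through a sequence tending to $0$. $\square$

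The next lemma is the main use of (D). It shows that the path arrives at $M_T$ along the same disk on which it leaves.

**Lemma 3.3.** *Almost surely $y=M_T$ belongs to $J^*$, and for every $\psi\in\Psi_y$ and $0<r<1$ we have $M_t\in\psi(\Delta_r)$ for all $t$ in a two-sided neighborhood of $T$.*

**Proof.** Let $\varepsilon_0$ be as in (1.4). Call a time $t$ *regular* if there is $\psi\in\Psi$ with $\psi(0)=M_t$ such that $M(I)\subset\psi(\overline\Delta_{1/2})$ for every compact interval $I\ni t$ with $M(I)\subset B(M_t,\varepsilon_0)$. Since $\Psi$ is compact, the set of pairs $(\xi,t)$ with $t$ regular is closed.

Under a measure $\mathbf P_\phi$, every time $t$ with $x=M_t\in J^*$ is regular. Indeed, $x\in X$, and $\psi_x^{-1}\circ M$ is a continuous path which cannot cross the circle in (1.4) while $M$ remains in $B(x,\varepsilon_0)$.

Fix $s<s'$ and $0<\eta<\eta'$. Consider the event that $G^+(M_s)<\eta$, that $\max_{[s,s']}G^+(M)>\eta'$, and that $[s,s']$ contains no regular time. This is an open subset of $\mathcal X$. By (1.1), under $\mathbf P_\phi$ the process $G^+(M_t)$, $t\ge s$, stopped when $M$ first meets $J^*$, is a nonnegative local martingale. By the maximal inequality, the event has $\mathbf P_\phi$-probability at most $\eta/\eta'$. Since it is open, the same bound holds for $\mathbf P$.

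Let $\eta\to0$, and then $\eta'\to0$. We find that almost surely each interval $[s,s']$ with rational endpoints and $s<T<s'$ contains a regular time. Since $T>0$, it follows that $T$ is regular.

Thus $y\in J^*$, and there is $\psi_0\in\Psi_y$ with $M_t\in\psi_0(\overline\Delta_{1/2})$ for $t$ near $T$. To conclude, apply Lemma 1.4 at each of the finitely many points of $\psi_0^{-1}(y)\cap\overline\Delta_{1/2}$. $\square$

**Lemma 3.4.** *For $\nu$-almost every $y$ there are $C,c>0$ such that*
$$|f^{-n}\psi(\zeta)-f^{-n}y|\le Ce^{-cn}|\zeta|\qquad(\psi\in\Psi_y,\ \zeta\in\Delta,\ n\ge0).\tag{3.2}$$
*The Lyapunov exponents at $y$ are $\pm\chi(y)$, with $\chi(y)>0$.*

**Proof.** The function $g(y)=\min_{\psi\in\Psi_y}\max_{|\zeta|\le1/2}G^+(\psi(\zeta))$ is lower semicontinuous on $J^*$. By Lemma 3.3 and the definition of $T$, it is positive $\nu$-almost everywhere. The sets $O_m=\{g>d^{-m}\}$ are open in $J^*$. By the Ergodic Theorem, for $\nu$-almost every $y$ there is $m$ such that the backward orbit of $y$ visits $O_m$ with positive frequency.

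If $x\in X\cap O_m$, then $m_x(1/2)>d^{-m}$, so $|\lambda(x,m)|>2$ by (1.3). Suppose that $k$ of the points $f^{-i}y$, $m\le i\le n$, lie in $O_m$. The same is then true for every $x\in X$ close to $y$. Selecting a residue class of $i$ modulo $m$, we obtain $|\lambda(f^{-n}x,n)|\ge2^{k/m}$. By (1.3) and the Schwarz Lemma,
$$|f^{-n}\psi_x(\zeta)-f^{-n}x|\le(\operatorname{diam}L)\,2^{-k/m}|\zeta|.$$
Letting $x\to y$ gives (3.2).

If $v$ is the first nonzero Taylor coefficient of $\psi-y$, then (3.2) and the Cauchy estimates give $|Df^{-n}(y)v|\le Ce^{-cn}$. So one exponent is positive. Their sum is $\log|b|=0$. $\square$

## §4. Stable Holonomy

In this section we choose a Pesin set for $\nu$ and estimate the holonomy between two of its unstable disks.

We first recall the Pesin charts (see [KM], and [BLS, §2] for the holomorphic case). Let $\varepsilon>0$. At $\nu$-almost every $y$ with $\chi(y)\ge100\varepsilon$ there are complex affine coordinates $(u,v)$ centered at $y$, with maximum norm $\|\cdot\|_y$, and a number $\ell(y)\ge1$. They depend measurably on $y$ and satisfy
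$$|\cdot|\le\|\cdot\|_y\le\ell(y)|\cdot|,\qquad\ell(f^{\pm1}y)\le e^\varepsilon\ell(y).$$
Let $R_y$ be the bidisk of radius $1/\ell(y)$. Call a vector *horizontal* if $|v|\le|u|$ and *vertical* if $|u|\le|v|$. In the charts at $y$ and $fy$ the following hold.

**(P1)** For $z,z'\in R_y$ we have $\|fz-fz'\|\le e^{\chi(y)+2\varepsilon}\|z-z'\|$. If $z-z'$ is horizontal, so is $fz-fz'$, and $\|fz-fz'\|\ge e^{\chi(y)-2\varepsilon}\|z-z'\|$. If $fz-fz'$ is vertical, so is $z-z'$, and $\|fz-fz'\|\le e^{-\chi(y)+2\varepsilon}\|z-z'\|$.

**(P2)** Let $\rho\le1/\ell(y)$. The image of a holomorphic graph of slope at most $1$ over $\{|u|<\rho\}$, lying in the bidisk of radius $\rho$, contains a graph of the same kind for the radius $e^{-\varepsilon}\rho$.

**(P3)** The points whose backward orbits remain in the bidisks $R_{f^{-n}y}$ form a holomorphic graph $W^u_{loc}(y)$ of slope at most $1/10$ over the $u$-disk of $R_y$. Its backward images shrink exponentially. The analogous statements hold for $W^s_{loc}(y)$, which is a graph over the $v$-disk.

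Choose $\varepsilon$ so small that, on a set of positive measure, $\chi(y)\ge100\varepsilon$ and (3.2) holds with $c>2\varepsilon$. For such $y$, (P3) shows that each $\psi\in\Psi_y$ maps a neighborhood of $0$ into $W^u_{loc}(y)$.

By Lusin's Theorem there is a compact subset $Q$ of this set, with $\nu(Q)>0$, on which the charts and the local manifolds vary continuously. We may assume that on $Q$ we have $\ell\le\ell_0$ and $\chi\le\chi(y)\le\chi+\varepsilon$, for constants $\ell_0$ and $\chi\ge100\varepsilon$. Put
$$\rho_k=\frac{e^{-\varepsilon k}}{4\ell_0},\qquad r_n=\frac{\rho_0}{10}\,e^{-(\chi+4\varepsilon)n}.$$

We now replace $Q$ by its intersection with a small closed ball about a point $y_0$ of the support of $\nu|_Q$, and we use the chart at $y_0$ as a common coordinate system. For $y\in Q$, let $V_y$ be the part of $W^u_{loc}(y)$ parametrized by
$$\gamma_y(u)=(u,h_y(u)),\qquad|u|<2\rho_0.$$
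If the ball is small enough, then for all $y,\tilde y,w\in Q$:

- the norms $\|\cdot\|_w$ and $\|\cdot\|_{y_0}$ differ by at most a factor $2$;
- in the chart at $w$, $V_y$ has slope at most $1/2$ and contains a graph over $\{|u|<\rho_0\}$ lying in the bidisk of radius $\rho_0$;
- $V_y$ meets $W^s_{loc}(w)$ in a single point $\gamma_y(p)$, with $|p|<r_0/10$ and $\|\gamma_y(p)-w\|_w\le\rho_0/5$;
- the number $\kappa(y,\tilde y)=\sup|h_y-h_{\tilde y}|$ is less than $\rho_0/(12\ell_0)$.

As $w$ ranges over $Q$, these parameters $p$ fill a compact set $E_y$. We also put $K_y=\{u:\gamma_y(u)\in K\}$. Then $E_y\subset K_y$. By (P1) the derivatives of $f^n\circ\gamma_y$ are unbounded at each point of $E_y$, so
$$E_y\cap\operatorname{int}K_y=\emptyset.\tag{4.1}$$
By Lemma 3.3, almost surely,
$$\text{if }y=M_T\in Q,\text{ then }M_t\in V_y\text{ for all }t\text{ near }T.\tag{4.2}$$

Let $E,\tilde E\subset\Delta$ be compact. We say that a bijection $H:E\to\tilde E$ is *$\eta$-conformal* if there is a function $H':E\to\mathbf C$ such that for all $p,q\in E$
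$$\begin{gathered}|H(p)-p|\le\eta,\qquad|H'(p)-1|\le\eta,\qquad|H'(q)-H'(p)|\le\eta|q-p|^{1/2},\\ |H(q)-H(p)-H'(p)(q-p)|\le\eta|q-p|^{3/2}.\end{gathered}\tag{4.3}$$

**Lemma 4.1.** *There is a constant $C$ such that for $y,\tilde y\in Q$ the holonomy $H:E_y\to E_{\tilde y}$ along the disks $W^s_{loc}(w)$, $w\in Q$, is a $C\kappa(y,\tilde y)$-conformal bijection. Further, $f^n\gamma_y(p)-f^n\gamma_{\tilde y}(Hp)\to0$ uniformly for $p\in E_y$.*

**Proof.** Write $\gamma,\tilde\gamma,\kappa$ for $\gamma_y,\gamma_{\tilde y},\kappa(y,\tilde y)$. We will approximate $H$ at each scale by a holomorphic map. Say that $\tilde u$ *$n$-shadows* $u$ if
$$|f^k\tilde\gamma(\tilde u)-f^k\gamma(u)|\le6\kappa e^{-(\chi-2\varepsilon)k}\quad\text{for }0\le k\le n.$$
In particular, $u$ $0$-shadows itself.

Suppose that the orbits of $\gamma(u)$ and $\tilde\gamma(\tilde u)$ remain in the charts along some $w\in Q$ up to time $n$, and that their difference at time $n$ is vertical. We claim that $\tilde u$ $n$-shadows $u$. By (P1), the difference is vertical at all earlier times and is contracted at each step. At time $0$ it is the sum of $\tilde\gamma(\tilde u)-\tilde\gamma(u)$, which has slope at most $1/2$, and $\tilde\gamma(u)-\gamma(u)$, which has norm at most $2\kappa$. A vertical vector of this form has norm at most $6\kappa$, and the claim follows.

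In particular, a holonomy image of $q\in E_y$ $n$-shadows $q$ for all $n$. This gives the last assertion of the lemma.

Fix $p\in E_y$, choose $w\in Q$ with $\gamma(p)\in W^s_{loc}(w)$, and work in the charts along the orbit of $w$. Let $u$ belong to the disk $D(p,r_n)$. By (P1) and induction, for $k\le n$ we have
$$\|f^k\gamma(u)-f^kw\|\le\rho_k/5+2r_ne^{(\chi+3\varepsilon)k}<\rho_k/2 .$$
By (P2), the $n$-th graph transform of $V_{\tilde y}$ has a unique point with the same first coordinate as $f^n\gamma(u)$. Write this point as $f^n\tilde\gamma(\pi_{p,n}(u))$. Then $\pi_{p,n}$ is holomorphic on $D(p,r_n)$, and $\pi_{p,n}(u)$ $n$-shadows $u$.

Now suppose that $u_1$ and $u_2$ both $n$-shadow $u\in D(p,r_n)$. In the chart at time $k\le n$, their orbits lie within $6\ell_0\kappa e^{-(\chi-3\varepsilon)k}<\rho_k/2$ of the orbit of $\gamma(u)$. So they remain in the charts. Their difference is horizontal, and (P1) gives
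$$|u_1-u_2|\le24\,\ell_0\kappa\, e^{-(2\chi-5\varepsilon)n}\le C\kappa r_n^{3/2}.\tag{4.4}$$
Letting $n\to\infty$, we see that $H$ is well defined. By symmetry it is a bijection. From (4.4) we also get $|\pi_{p,0}-\mathrm{id}|\le C\kappa$ and, wherever the terms are defined,
$$|\pi_{p,n+1}-\pi_{p,n}|,\quad|\pi_{p,n}-H|,\quad|\pi_{p,n}-\pi_{q,n}|\ \le\ C\kappa r_n^{3/2}.\tag{4.5}$$

Apply the Cauchy estimates to the first inequality in (4.5) and sum the resulting geometric series. We find that $H'(p)=\lim_n\pi_{p,n}'(p)$ exists, that $|H'(p)-1|\le C\kappa$, and that on $D(p,r_n/2)$
$$|\pi_{p,n}''|\le C\kappa r_n^{-1/2},\qquad|\pi_{p,n}'-H'(p)|\le C\kappa r_n^{1/2}.$$
Given $q\in E_y$ with $q\ne p$, choose $n$ with $r_{n+1}/2\le|q-p|<r_n/2$. The second inequality in (4.5) now gives the last estimate in (4.3). With $n=0$ it gives the first. The third inequality in (4.5) holds on $D(q,r_n/2)$, so $|\pi_{p,n}'(q)-\pi'_{q,n}(q)|\le C\kappa r_n^{1/2}$. This gives the estimate for $H'(q)-H'(p)$. $\square$

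## §5. Harmonic Measure and Quasi-Expansion

In this section we show that $\alpha$ has an atom, in contradiction to Lemma 3.1. The scheme is that of the Hopf argument, with harmonic measure in the role of Lebesgue measure. The following lemma replaces the absolute continuity of the holonomy. It is in the spirit of Carleson's work on maps which are conformal at the boundary [C], and of the comparison of Brownian motions on nearby leaves by Deroin and Kleptsyn [DK].

Let $U,\tilde U\subset\Delta$ be simply connected domains, and let $E\subset\Delta-U$ and $\tilde E\subset\Delta-\tilde U$ be compact. Let $\omega(u)$ be the harmonic measure of $E\cap\partial U$ in $U$, seen from $u$, and define $\tilde\omega$ similarly. We extend an $\eta$-conformal map $H:E\to\tilde E$ to $\Delta$ by
$$H(u)=H(p)+H'(p)(u-p),$$
where $p=p(u)$ is a Borel choice of a nearest point of $E$. Note that $|H(u)-u|\le3\eta$.

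**Lemma 5.1.** *There is an absolute constant $\eta>0$ with the following property. Suppose that $H:E\to\tilde E$ is $\eta$-conformal, and that there is $z\in U$ with $H(z)\in\tilde U$, $\omega(z)>1-\eta$ and $\tilde\omega(Hz)>1-\eta$. Let $F_n:U\cup E\to\mathbf C^2$ and $\tilde F_n:\tilde U\cup\tilde E\to\mathbf C^2$ be uniformly bounded continuous maps, holomorphic on $U$ and $\tilde U$ respectively. If $F_n-\tilde F_n\circ H\to0$ uniformly on $E$, then*
$$\inf_{u\in U,\ \tilde u\in\tilde U}\ \limsup_{n\to\infty}|F_n(u)-\tilde F_n(\tilde u)|=0.$$

**Proof.** Let $\delta$ and $\tilde\delta$ denote the distances to $E$ and $\tilde E$. By (4.3), $|H(u)-H(q)|\ge(1-7\eta)|u-q|$ for $u\in\Delta$ and $q\in E$. So for small $\eta$ we have $\tilde\delta(Hu)\ge0.9\,\delta(u)$. If $|u_1-u|\le\delta(u)/10$, then $|p(u_1)-p(u)|\le2.2\,\delta(u)$, and (4.3) gives
$$|H(u_1)-H(u)-H'(p(u))(u_1-u)|\le5\eta\,\delta(u)^{3/2}.\tag{5.1}$$
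For small $\eta$ this implies $|H(u_1)-H(u)|\le\delta(u)/5$.

Let $c_0>0$ be the probability that Brownian motion from $0$ makes a closed loop around $\Delta_{1/2}$ before leaving $\Delta_{3/4}$. Since $U$ is simply connected,
$$\omega(u)>1-c_0\ \Longrightarrow\ D(u,\delta(u)/2)\subset U.\tag{5.2}$$
The same holds for $\tilde U$.

*A stopped walk.* Start a Brownian motion at $Z_0=z$. Let $Z_{k+1}$ be the point where, after reaching $Z_k$, it first leaves $D(Z_k,\delta(Z_k)/10)$. Let $\mathcal F_k$ be generated by $Z_0,\dots,Z_k$, and let $\tau$ be the first $k$ with $\omega(Z_k)\le1-c_0$ or $\tilde\omega(HZ_k)\le1-c_0$. In this proof, probabilities refer to this walk.

For $k<\tau$, (5.2) gives $D(Z_k,\delta(Z_k)/2)\subset U$ and $D(HZ_k,0.45\,\delta(Z_k))\subset\tilde U$. Thus the Brownian path remains in $U$ through step $\tau$, and $HZ_k\in\tilde U$ for $k\le\tau$.

If $\Phi$ is bounded and harmonic on $U$, then $\Phi(Z_{k\wedge\tau})$ is a martingale. If $\Phi$ is bounded and harmonic on $\tilde U$, then (5.1), the mean value property and the gradient estimate give, on $\{k<\tau\}$,
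$$\big|\mathbf E[\Phi(HZ_{k+1})\mid\mathcal F_k]-\Phi(HZ_k)\big|\le C\eta\,\|\Phi\|_\infty\,\delta(Z_k)^{1/2}.\tag{5.3}$$

*The errors are summable.* We claim that, with an absolute constant $C$,
$$\mathbf E\sum_{k<\tau}\delta(Z_k)^{1/2}\le C.\tag{5.4}$$
At each step, $\delta$ is multiplied by at most $0.95$ with conditional probability at least $1/4$. Suppose that $r/2<\delta(Z_k)\le r$. With probability at least $4^{-N}$, the point $Z_{k+N}$ lies within $0.95^Nr$ of some $a\in E$.

If $N$ is a large absolute constant, then with conditional probability at least $1/2$ the Brownian path goes on to make a loop around $a$ before leaving $D(a,r/2)$. In that case it leaves $U$ before $\delta$ can again exceed $r/2$. It follows that the expected number of $k<\tau$ with $r/2<\delta(Z_k)\le r$ is bounded by an absolute constant. Summing over dyadic $r\le2$ gives (5.4).

*The walk survives with positive probability.* By (5.3) and (5.4),
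$$c_0\,\mathrm{Prob}(\tau\le k)\le\mathbf E\big[2-\omega(Z_{k\wedge\tau})-\tilde\omega(HZ_{k\wedge\tau})\big]\le C\eta .$$
We fix $\eta$ so small that $\mathrm{Prob}(\tau=\infty)\ge1/2$. By (5.4), almost surely on $\{\tau=\infty\}$ the walk converges to a point $Z_\infty\in E$, and $HZ_k\to HZ_\infty$.

*Comparison of the maps.* Put $D_n=F_n-\tilde F_n\circ H$. We sum (5.3) from step $k$ onward and use bounded convergence. On $\{\tau>k\}$ this gives $|D_n(Z_k)|\le\sup_E|D_n|+CY_k$, where $C$ is independent of $n$ and $k$, and
$$Y_k=\mathrm{Prob}(\tau<\infty\mid\mathcal F_k)+\mathbf E\Big[\sum_{k\le j<\tau}\delta(Z_j)^{1/2}\ \Big|\ \mathcal F_k\Big].$$
Hence $\limsup_n|D_n(Z_k)|\le CY_k$ on $\{\tau>k\}$. The integral of $Y_k$ over $\{\tau>k\}$ tends to $0$ as $k\to\infty$, while this event has probability at least $1/2$. So $Y_k$ takes arbitrarily small values there, and we may take $u=Z_k$ and $\tilde u=HZ_k$. $\square$

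**Theorem 5.2.** *For any composition $f$ of generalized Hénon maps, the following are equivalent:*

1. *$f$ is quasi-expanding.*
2. *There is $r>0$ such that $\sup_{p\in\mathcal S}\operatorname{Area}W^u_r(p)<\infty$.*
3. *The same bound holds for a set of saddles dense in $J^*$.*
4. *Condition (D) holds.*

**Proof.** The implication $(1)\Rightarrow(2)$ is [BS8, Proposition 2.9]. The implication $(2)\Rightarrow(3)$ is trivial, and $(3)\Rightarrow(4)$ is Proposition 1.1. Suppose that (4) holds and (1) fails. Then $|b|=1$ by Proposition 2.2, and we have the objects constructed in §§3–4.

By (4.2) there are rational numbers $s<s'$ such that the event
$$\mathcal E=\{y=M_T\in Q,\ \ s'<T,\ \ M[s,T]\subset V_y\}$$
has positive probability. The backward images of $V_y$ shrink, so $\sigma\le s$ on $\mathcal E$. We claim that for almost every path in $\mathcal E$ there is a component $U$ of $\operatorname{int}K_y$ such that:

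- (i) $E_y\cap\partial U$ has positive harmonic measure in $U$;
- (ii) $\gamma_y(u)\sim M_\sigma$ for all $u\in U$.

Any such component is simply connected by the maximum principle, and it is disjoint from $E_y$ by (4.1).

Among the graphs $V_w$, $w\in Q$, only one can contain the nondegenerate continuum $M[s,s']$. So on $\mathcal E$ the graph $V_y$, and with it $K_y$ and $E_y$, is determined by the path up to time $s'$. The coordinate $u(M_{s'+t})$ is a time change of a Brownian motion $\beta$ starting at $u_0=u(M_{s'})$, whose increments are independent of that past.

On $\mathcal E$, the path $\beta$ remains in $K_y$ during a nontrivial time interval, at the end of which it is at $u(y)\in E_y$. We condition on the past up to time $s'$. For almost every path in $\mathcal E$, it follows that a Brownian motion from $u_0$ has positive probability of reaching $E_y$, at a positive time, without leaving $K_y$.

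Brownian motion immediately makes loops around its starting point, and by the maximum principle a loop in $K_y$ surrounds only interior points of $K_y$. Thus $u_0$ lies in a component $U$ of $\operatorname{int}K_y$. By the same remark and the strong Markov property, Brownian motion cannot remain in $K_y$ beyond the time at which it first reaches $\partial U$. Since $E_y\cap U=\emptyset$, we obtain (i).

To prove (ii), fix $t\in(s',T)$. The set $M[\sigma,t]$ contains the image under $\gamma_y$ of a nondegenerate continuum in $U$. The maps $f^n\circ\gamma_y-f^nM_\sigma$ are uniformly bounded on $U$. By Montel's Theorem they tend to $0$ on $U$ along any sequence of $n$ for which $\operatorname{diam}f^nM[\sigma,t]\to0$. So (ii) follows from Lemma 3.2, and the claim is proved.

A harmonic measure function which is not identically zero has supremum $1$. So by (i) we may attach to almost every path in $\mathcal E$ a disk $D(z,r)\subset U$, with rational center and radius, on which $\omega>1-\eta$. For each rational $r$, partition $Q$ into finitely many pieces on which $C\kappa(y,\tilde y)<\min(\eta,r/3)$, with $C$ as in Lemma 4.1.

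Suppose that two paths $M$ and $\tilde M$ have the same disk $D(z,r)$, and that their exit points $y$ and $\tilde y$ lie in the same piece. Then $H(z)\in D(z,r)$. By Lemma 4.1, Lemma 5.1 applies to $F_n=f^n\circ\gamma_y$ and $\tilde F_n=f^n\circ\gamma_{\tilde y}$. Together with (ii), it shows that the points $M_\sigma$ and $\tilde M_{\tilde\sigma}$ are equivalent for $\sim$.

There are only countably many disks and pieces, so some equivalence class has positive $\alpha$-measure. The set $\mathcal R=\{(z,z'):z\sim z'\}$ is therefore an $(f\times f)$-invariant set of positive $(\alpha\times\alpha)$-measure. The time average of $|z-z'|$ vanishes on $\mathcal R$, so by the Ergodic Theorem
$$\int_{\mathcal R}|z-z'|\,d(\alpha\times\alpha)=0.$$
Thus $\alpha\times\alpha$ charges the diagonal, and $\alpha$ has an atom. This contradicts Lemma 3.1. $\square$

## §6. Hyperbolicity

In this section we consider the case in which the disks in (D) are unramified at their centers:

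**(D′)** *There is a compact family of disks $\phi$ in $K^-$, each with $\phi'(0)\ne0$, whose set of centers is $J^*$.*

**Proposition 6.1.** *If (D′) holds, then for any value of $b$ there is a continuous invariant line field $E^u$ on $J^*$ which is uniformly expanded in the Euclidean metric.*

**Proof.** By Theorem 5.2 there is $\Lambda>1$ with $|\lambda_p|\ge\Lambda$ for all $p\in\mathcal S$. We may assume that the disks in (D′) lie in $L$. If $\phi$ is such a disk with center $x\in X$, then Lemma 1.2 gives $|\psi_x'(0)|\ge|\phi'(0)|/4$. With the Cauchy estimates, we obtain $C^{-1}\le|\psi'(0)|\le C$ for all $\psi\in\Psi$.

By Lemma 1.4, the line $E^u_y=\mathbf C\,\psi'(0)$ does not depend on the choice of $\psi\in\Psi_y$. By the compactness of $\Psi$ it depends continuously on $y$. At a saddle we have $Df^n\psi_p'(0)=\lambda(p,n)\psi'_{f^np}(0)$. Thus $E^u$ is invariant over $\mathcal S$, and $\|Df^n|_{E^u}\|\ge C^{-2}\Lambda^n$ there. Both statements extend to $J^*$ by continuity. $\square$

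We say that $J^-$ is *laminated near $J^*$* if each point of $J^*$ has a holomorphic coordinate neighborhood in which $J^-$ is a union of disjoint holomorphic graphs over a disk. Following [BD], we say that $W^u(p)$ has *size $r$* at $p$ if a neighborhood of $p$ in $W^u(p)$ is a graph of slope at most $1$ over the disk of radius $r$ in its tangent line.

**Theorem 6.2.** *If $|b|\le1$, the following are equivalent:*

1. *$f$ is hyperbolic.*
2. *$J^-$ is laminated near $J^*$.*
3. *There is $r>0$ such that $W^u(p)$ has size $r$ at $p$ for every saddle $p$.*
4. *Condition (D′) holds.*

**Proof.** It is known from [BS1] and the Stable Manifold Theorem that (1) implies (2) and (3).

If (2) holds, we cover $J^*$ by finitely many lamination charts. They provide a uniformly bounded family of disks in $K^-$, centered at the points of $J^*$, whose derivatives at the origin are bounded below. Condition (3) provides such a family centered at the saddles. In either case its closure gives (4).

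Assume (4). The passage from uniform expansion to hyperbolicity is as in [BD, §2.3]. With respect to the splitting $E^u\oplus(E^u)^\perp$ given by Proposition 6.1, write
$$Df^n=\begin{pmatrix}a_n&c_n\\0&e_n\end{pmatrix}.$$
We have $|a_n|\ge C^{-2}\Lambda^n$ and $|a_ne_n|=|b|^n\le1$. The series
$$s=-\sum_{n\ge0}a_{n+1}^{-1}\,(c_1\circ f^n)\,e_n$$
therefore converges uniformly to a continuous bundle map $(E^u)^\perp\to E^u$. It satisfies $a_1s+c_1=(s\circ f)e_1$, so its graph is a continuous invariant complement $E^s$ to $E^u$. Since $|e_n|\le C^2\Lambda^{-n}$, this complement is uniformly contracted. Thus $J^*$ is a hyperbolic set. By the main theorem of [D], this implies $J=J^*$, so $f$ is hyperbolic. $\square$

Applying Theorem 6.2 to $f$ or to $f^{-1}$, we obtain [BS8, Theorem 8.3] with no condition on the relative position of the laminations.

**Corollary 6.3.** *For any value of $b$, $f$ is hyperbolic if and only if $J^+$ and $J^-$ are both laminated near $J^*$.*

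**Remark.** Radu and Tanase [RT] have shown that $J^+$ is laminated for certain dissipative maps with a semi-parabolic fixed point. The inverses of these maps have $|b|>1$ and satisfy condition (2) of Theorem 6.2, but they are not hyperbolic. So the hypothesis on the Jacobian cannot be omitted from that theorem.
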